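# A Short Proof that Metric Term Graph Rewriting is the Total Fragment of Partial Order Term Graph Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahr introduced two calculi of infinitary term graph rewriting, one based on a metric and one on a partial order. He proved that, for strong convergence, the first is exactly the total fragment of the second. We give a short, self-contained proof of this theorem for arbitrary term graph rewriting systems and reductions of any ordinal length. We represent a term graph by the set of elementary facts that hold in it. The partial order then becomes inclusion, and the limit inferior becomes the limit inferior of sets. As an application, we also prove that both calculi are sound for infinitary term rewriting.

## Introduction

A transfinite reduction needs a rule that determines what it reaches at a limit ordinal. *Strong $m$-convergence* [12] takes a metric limit and requires the contracted redexes to move ever deeper. *Strong $p$-convergence* [2, 6] replaces each contracted redex by $\bot$ and takes the limit inferior of the resulting contexts in a partial order.

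Bahr [3] carried both notions over from terms to term graphs. His main theorem [3, Thm. 7.31] says that a reduction strongly $m$-converges iff it strongly $p$-converges to the same term graph and $\bot$ occurs in none of its term graphs, including the limit. The theory is developed further in [4, 5, 7]. Sharing makes the theorem delicate: a sequence of term graphs can have a limit inferior without $\bot$ and still diverge in the metric, because its sharing oscillates.

The proof in [3] constructs least upper bounds, greatest lower bounds and metric limits separately, each as a *labelled quotient tree*. It then describes the limit of an arbitrary strongly $p$-converging reduction and analyses its *volatile positions*, as is done for terms in [6].

In this paper we use a representation that makes this analysis unnecessary. A *fact* states either that a path ends in a certain symbol or that two paths end in the same node. Provided that paths record the symbols they pass, the facts of a limit inferior are exactly those that hold eventually. A term graph has only finitely many facts up to a given depth. Hence, from some point on, all such facts of the limit hold in every reduction context. If the limit is total, they leave no room for a contracted redex up to that depth, so nothing changes there any more.

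The ingredients have precedents. Paths that record symbols are essentially the branch words of Courcelle [9]. Describing rooted graphs by path equations is familiar from feature structures [10, 13], and consistent, deductively closed sets of facts underlie Scott's information systems [14]. Our representation is a variant of Bahr's labelled quotient trees, and our use of finiteness is related to his ideal completion theorem [5, Thm. 3.2]. The calculi and the theorems are his. What we contribute is the proof, which uses no result from the literature.

## 1 Preliminaries

The letters $\alpha,\beta,\gamma,\iota$ range over ordinals, $\lambda,\mu$ over limit ordinals, and $d$ over natural numbers. A property of $\iota<\lambda$ holds *eventually* if, for some $\beta<\lambda$, it holds whenever $\beta\le\iota<\lambda$. The *limit inferior* of a sequence in a partially ordered set is

$$\liminf_{\iota\to\lambda}a_\iota=\bigsqcup_{\beta<\lambda}\ \mathop{\sqcap}_{\beta\le\iota<\lambda}a_\iota ,$$

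provided that these bounds exist. For sets, $\liminf_{\iota\to\lambda}A_\iota$ consists of the elements that eventually belong to $A_\iota$. Each *finite* subset of it is therefore eventually contained in $A_\iota$.

## 2 Term Graphs and Their Facts

### 2.1 Term Graphs

A *signature* $\Sigma$ is a set of symbols $f$, each with a finite arity $\mathsf{ar}(f)$. A *graph* over $\Sigma$ is a set of nodes in which each node $n$ has a label $f\in\Sigma$ and successors $\mathsf{suc}_i(n)$ for $0\le i<\mathsf{ar}(f)$. A *term graph* is a possibly infinite graph with a root from which every node is reachable. We write $g|_n$ for the part of $g$ that is reachable from $n$, rooted in $n$.

A *position* of $n$ is the sequence of edge numbers along a path from the root to $n$. The least length of a position of $n$ in $g$ is $\mathsf{depth}_g(n)$.

Unless stated otherwise, term graphs are over $\Sigma\uplus\{\bot\}$, where $\bot$ is nullary. Those without a node labelled $\bot$ are *total*. When ordering term graphs or taking limits, we identify isomorphic ones; [3] does this by choosing canonical representatives.

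Let $\Delta$ be a set of nullary symbols. A *$\Delta$-homomorphism* between term graphs is a map on nodes that preserves the root, and preserves the label and the successors of each node whose label is not in $\Delta$.

### 2.2 Facts

**Definition 2.1 (trace).** A *word* is a finite sequence of pairs $(f,i)$ with $f\in\Sigma$ and $0\le i<\mathsf{ar}(f)$. We define the node $g[u]$ to which a word $u$ leads in a term graph $g$. The empty word leads to the root. If $g[u]$ is defined and labelled $f$, then $g[u(f,i)]=\mathsf{suc}_i(g[u])$. Otherwise $g[u(f,i)]$ is undefined. If $g[u]$ is defined, then $u$ is a *trace* of $g$ and of the node $g[u]$.

Nodes labelled $\bot$ have no successors, so traces are just positions annotated with the labels that they pass. In particular, each node $n$ has a trace, and its shortest traces have length $\mathsf{depth}_g(n)$.

**Definition 2.2 (fact).** A *fact* is an expression of one of the following forms, where $u,v$ are words and $f\in\Sigma$.

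1. The fact $u:f$ has *rank* $|u|+1$. It holds in $g$ if $g[u]$ is defined and labelled $f$.
2. The fact $u\approx v$ has *rank* $\max\{|u|,|v|\}$. It holds in $g$ if $g[u]$ and $g[v]$ are defined and equal.

We write $F(g)$ for the set of facts that hold in $g$, and $F_d(g)$ for those among them of rank at most $d$.

Note that $u\approx u$ says that $u$ is a trace, and that there is no fact $u:\bot$. Since $g$ is finitely branching, **each $F_d(g)$ is finite**, even if $\Sigma$ is infinite.

**Lemma 2.3 (locality).** *Suppose that $g$ and $h$ have the same root, and that each node of depth less than $d$ in $g$ is a node of $h$ with the same label and successors. Then $F_d(g)=F_d(h)$.*

*Proof.* A node $g[u]$ has depth at most $|u|$. Hence induction on $|u|$ shows, for $|u|\le d$, that $g[u]$ and $h[u]$ are both undefined or are the same node. For $|u|<d$, this node has the same label in $g$ and $h$. Facts of rank at most $d$ depend on nothing else. ∎

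## 3 Partial Order on Term Graphs

As in [3], we write $g\le_\bot h$ if there is a $\{\bot\}$-homomorphism from $g$ to $h$. The next lemma identifies this relation with inclusion, and so also shows that it is a partial order.

**Lemma 3.1 (order).** *We have $g\le_\bot h$ iff $F(g)\subseteq F(h)$. If $F(g)=F(h)$, then $g\cong h$.*

*Proof.* By induction on $|u|$, a $\{\bot\}$-homomorphism sends $g[u]$ to $h[u]$ for each trace $u$ of $g$. Thus it preserves all facts.

Conversely, let $F(g)\subseteq F(h)$. The facts $u\approx v$ show that $g[u]\mapsto h[u]$ is a well-defined map on the nodes of $g$. It preserves the root. If $g[u]$ is labelled $f\in\Sigma$, then so is $h[u]$, and the $i$-th successor $g[u(f,i)]$ is sent to the $i$-th successor $h[u(f,i)]$. So the map is a $\{\bot\}$-homomorphism.

If $F(g)=F(h)$, this map has the inverse $h[u]\mapsto g[u]$. Both maps preserve labels in $\Sigma$, so both also preserve the label $\bot$. ∎

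All the bounds we need come from one construction. Call a set $A$ of facts a *theory* if, for each finite $B\subseteq A$,

- some term graph satisfies $B$, and
- $A$ contains every fact that holds in all term graphs satisfying $B$.

**Lemma 3.2 (realisation).** *Every theory $A$ equals $F(a)$ for some term graph $a$.*

*Proof.* Let $W$ be the set of words $u$ with $(u\approx u)\in A$. As $A$ is a theory, $W$ contains the empty word and every word that occurs in a fact of $A$. For the same reason, the facts $u\approx v$ in $A$ form an equivalence relation on $W$. Its classes $\bar u$ are the nodes of $a$, and the class of the empty word is the root. If $(u:f)\in A$, give $\bar u$ the label $f$ and the successors $\overline{u(f,i)}$. If there is no such $f$, give it the label $\bot$.

This is well defined. No term graph satisfies both $u:f$ and $u:f'$ for $f\ne f'$, and $u:f$ together with $u\approx v$ implies $v:f$ and $u(f,i)\approx v(f,i)$.

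The facts $u:f$ and $u(f,i)\approx u(f,i)$ imply each other, so $u(f,i)\in W$ iff $(u:f)\in A$. By induction on $|u|$, it follows that $a[u]$ is defined iff $u\in W$, and that then $a[u]=\bar u$. Hence every node is reachable, and $F(a)=A$. ∎

**Proposition 3.3 (limit inferior).** *Every sequence $(g_\iota)_{\iota<\lambda}$ of term graphs has a limit inferior, and*

$$F\Big(\liminf_{\iota\to\lambda}g_\iota\Big)=\liminf_{\iota\to\lambda}F(g_\iota).$$

*Proof.* Each $A_\beta=\bigcap_{\beta\le\iota<\lambda}F(g_\iota)$ is a theory, since a subset of it holds in all these $g_\iota$, and so do its consequences. The increasing union $A=\bigcup_{\beta<\lambda}A_\beta$ is a theory too, since each of its finite subsets lies in some $A_\beta$. Lemma 3.2 gives term graphs with $F(a_\beta)=A_\beta$ and $F(a)=A$. By Lemma 3.1, $a_\beta$ is the greatest lower bound of $\{g_\iota\mid\beta\le\iota<\lambda\}$, and $a$ is the least upper bound of the $a_\beta$. ∎

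It matters here that words record labels. The terms $f(\mathsf z)$ and $f'(\mathsf z)$ have the constant $\mathsf z$ at the same position, although their greatest lower bound is $\bot$. With bare positions, greatest lower bounds would not be intersections.

## 4 Metric Space

The *strict truncation* $g{\upharpoonright}d$ of [3] consists of the nodes of $g$ of depth at most $d$. Those of depth exactly $d$ are relabelled $\bot$ and lose their outgoing edges. The *distance* between $g$ and $h$ is $2^{-s}$, where $s=\sup\{d\mid g{\upharpoonright}d\cong h{\upharpoonright}d\}$ and $2^{-\infty}=0$.

**Lemma 4.1 (limit).** *We have $g{\upharpoonright}d\cong h{\upharpoonright}d$ iff $F_d(g)=F_d(h)$. Consequently, $\lim_{\iota\to\lambda}g_\iota=g$ iff, for each $d$, eventually $F_d(g_\iota)=F_d(g)$.*

*Proof.* Lemma 2.3 gives $F_d(g)=F_d(g{\upharpoonright}d)$, so $g{\upharpoonright}d$ determines $F_d(g)$.

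Conversely, $F_d(g)$ determines $g{\upharpoonright}d$ up to isomorphism. The nodes are the $\approx$-classes of traces of length at most $d$, and the root is the class of the empty word. A class that contains some $u$ with $(u:f)\in F_d(g)$ has the label $f$, and its successors are the classes of the words $u(f,i)$. Every other class has the label $\bot$.

Agreement of the $F_d$ implies agreement at all smaller ranks. So the distance between $g$ and $h$ is at most $2^{-d}$ iff $F_d(g)=F_d(h)$, which gives the second claim. ∎

## 5 Infinitary Term Graph Rewriting

### 5.1 Term Graph Rewriting Systems

Like [3], we use the rewriting framework of Barendregt et al. [8]. Let $\mathcal V$ be a set of nullary variable symbols. A *rule* $\rho$ is a graph over $\Sigma\uplus\mathcal V$ with nodes $l,r$ such that each node is reachable from $l$ or $r$. Its sides are $\rho_l=\rho|_l$, which must be finite, and $\rho_r=\rho|_r$. Each variable labels at most one node, which must lie in $\rho_l$ and differ from $l$. A *term graph rewriting system* (GRS) is a set of rules over a signature.

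**Definition 5.1 (reduction step).** Let $n$ be a node of $g$, and let $\phi$ be a $\mathcal V$-homomorphism from $\rho_l$ to $g|_n$. The result $h$ of the *step* $g\to_n h$ is built as follows.

1. For each node $m$ of $\rho$ outside $\rho_l$, add a fresh node $\phi(m)$ to $g$. It has the label of $m$ and the successors $\phi(\mathsf{suc}_i(m))$. Call the resulting graph $g^+$, and let $n'=\phi(r)$.
2. Make every edge that points to $n$ point to $n'$. If $n$ is the root, make $n'$ the root.
3. Discard the nodes that are not reachable from the root.

### 5.2 Reduction Contexts

The *context* of a step $g\to_n h$ is obtained from $g$ by relabelling $n$ with $\bot$, deleting its outgoing edges and discarding unreachable nodes. The following lemma contains all that the main theorem needs to know about single steps.

**Lemma 5.2 (contexts).** *Let $g\to_n h$ be a step with context $c$.*

*(i) If $\mathsf{depth}_g(n)>d$, then $F_d(g)=F_d(c)=F_d(h)$.*

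*(ii) If $F_{d+1}(a)\subseteq F(c)$ for some total term graph $a$, then $\mathsf{depth}_g(n)>d$.*

*Proof.* (i) The node $n$ is not the root, not a node of depth less than $d$, and not a successor of such a node. Passing to $c$ or to $h$ thus keeps the root, as well as the labels and successors of the nodes of depth less than $d$. In particular, these nodes remain reachable. Now apply Lemma 2.3.

(ii) Let $u$ be a shortest trace of $n$ in $g$, and suppose that $|u|\le d$. The trace $u$ meets $n$ only at its end, so $c[u]$ is defined and labelled $\bot$. Let $v$ be the longest prefix of $u$ that is a trace of $a$. Since $a$ is total, some fact $v:f$ holds in $a$. Its rank is at most $d+1$, so it holds in $c$. Hence $v\ne u$, and $u$ continues after $v$ with a pair $(f,i)$. But then $v(f,i)$ is a trace of $a$, contrary to the choice of $v$. ∎

### 5.3 Strong Convergence

**Definition 5.3 (strong convergence, [3]).** Let $S=(g_\iota\to_{n_\iota}g_{\iota+1})_{\iota<\alpha}$ be a *reduction*, that is, a sequence of steps, with contexts $c_\iota$. If $\alpha$ is a limit ordinal, let $g_\alpha$ be a further term graph, the proposed limit. We call $S$ with the end point $g_\alpha$ *total* if $g_\iota$ is total for all $\iota\le\alpha$.

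1. $S$ *strongly $m$-converges* to $g_\alpha$, written $S\colon g_0\twoheadrightarrow^m g_\alpha$, if it is total and each limit ordinal $\lambda\le\alpha$ satisfies
$$\lim_{\iota\to\lambda}g_\iota=g_\lambda\quad\text{and}\quad\lim_{\iota\to\lambda}\mathsf{depth}_{g_\iota}(n_\iota)=\infty.\tag{M}$$
2. $S$ *strongly $p$-converges* to $g_\alpha$, written $S\colon g_0\twoheadrightarrow^p g_\alpha$, if each limit ordinal $\lambda\le\alpha$ satisfies
$$\liminf_{\iota\to\lambda}c_\iota=g_\lambda.\tag{P}$$

Totality appears in the first clause because the metric calculus is defined over the space of total term graphs.

**Theorem 5.4 (total $p$-convergence = $m$-convergence).** *For every reduction $S$ in every GRS,*

$$S\colon g\twoheadrightarrow^m h\qquad\text{iff}\qquad S\colon g\twoheadrightarrow^p h\ \text{ is total.}$$

*Proof.* We use the notation of Definition 5.3. Both sides include totality. By Lemma 3.1 and Proposition 3.3, condition (P) at $\lambda$ is equivalent to

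$$F_d(g_\lambda)=\liminf_{\iota\to\lambda}F_d(c_\iota)\qquad\text{for all }d.\tag{$*$}$$

Fix a limit ordinal $\lambda\le\alpha$ and a number $d$.

For the "only if" direction, (M) and Lemma 4.1 show that eventually $\mathsf{depth}_{g_\iota}(n_\iota)>d$ and $F_d(g_\iota)=F_d(g_\lambda)$. By Lemma 5.2(i), eventually $F_d(c_\iota)=F_d(g_\lambda)$. This gives $(*)$.

For the "if" direction, recall that $F_{d+1}(g_\lambda)$ is finite. By $(*)$, there is thus a $\beta<\lambda$ such that $F_{d+1}(g_\lambda)\subseteq F(c_\iota)$ for $\beta\le\iota<\lambda$. As $g_\lambda$ is total, parts (ii) and (i) of Lemma 5.2 yield

$$\mathsf{depth}_{g_\iota}(n_\iota)>d\quad\text{and}\quad F_d(g_\iota)=F_d(c_\iota)=F_d(g_{\iota+1})\qquad\text{for }\beta\le\iota<\lambda.\tag{$**$}$$

It follows by induction that $F_d(g_\iota)=F_d(g_\beta)$ for $\beta\le\iota\le\lambda$. The successor case is $(**)$. At a limit ordinal $\mu$ with $\beta<\mu\le\lambda$, the induction hypothesis and $(**)$ give $F_d(c_\iota)=F_d(g_\beta)$ for $\beta\le\iota<\mu$, so $(*)$ at $\mu$ gives $F_d(g_\mu)=F_d(g_\beta)$.

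Thus eventually $F_d(g_\iota)=F_d(g_\lambda)$ and $\mathsf{depth}_{g_\iota}(n_\iota)>d$. Since $d$ was arbitrary, Lemma 4.1 gives (M). ∎

The argument at $\lambda$ uses no hypothesis beyond $\lambda$. It therefore also proves the corresponding statement for strong *continuity*, where (M) and (P) are required only for $\lambda<\alpha$.

## 6 Terms vs. Term Graphs

The proof of the main theorem is now complete. In this section we apply the same representation to the two soundness theorems [3, Thms. 8.13 and 8.21].

A *term* is a term graph in which each node has only one position. Equivalently, it satisfies no fact $u\approx v$ with $u\ne v$. For a sequence of terms, the bounds in Proposition 3.3 are thus terms, so the limit inferior is the usual one on terms.

A term rewriting step replaces an instance $s\sigma$ of the left-hand side of a rule $s\to t$ by $t\sigma$, at one position. Its context has $\bot$ at that position, and strong convergence is defined as in Definition 5.3. The proof of Lemma 5.2 applies to these steps as well. Hence Theorem 5.4 also holds for term rewriting, where it is [6, Thm. 4.12].

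Let $L(g)$ be the set of facts of the form $u:f$ that hold in $g$. A term $t$ is determined by $L(t)$. For a term reduction with terms $t_\iota$ and contexts $e_\iota$, condition (P) therefore reads

$$L(t_\lambda)=\liminf_{\iota\to\lambda}L(e_\iota).$$

The *unravelling* $\mathcal U(g)$ is the term that has the same positions as $g$, with the same labels. So $L(\mathcal U(g))=L(g)$. A GRS $\mathcal R$ is *left-linear* if each $\rho_l$ is a term. We write $\mathcal U(\mathcal R)$ for the term rewriting system with the rules $\mathcal U(\rho_l)\to\mathcal U(\rho_r)$.

We first simulate a single step. The construction is a level-by-level variant of the simulation by complete developments due to Kennaway et al. [11].

**Lemma 6.1 (single steps).** *Let $g\to_n h$ be a step with context $c$ in a left-linear GRS $\mathcal R$. Then $\mathcal U(\mathcal R)$ has a non-empty reduction $T\colon\mathcal U(g)\twoheadrightarrow^p\mathcal U(h)$ of length at most $\omega$ whose contexts $e_j$ satisfy $\bigcap_jL(e_j)=L(c)$.*

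*Proof.* We use the notation of Definition 5.1. For a node $m$ of $g^+$, let $t_m=\mathcal U(g^+|_m)$, and *mark* each position of $t_m$ with the node of $g^+$ to which it leads from $m$. The map $\phi$ preserves labels and successors at all non-variable nodes of $\rho$. Hence $t_n=\mathcal U(\rho_l)\sigma$ and $t_{n'}=\mathcal U(\rho_r)\sigma$, where $\sigma$ sends the variable at a node $m$ of $\rho$ to $t_{\phi(m)}$.

Start from the marked term $\mathcal U(g)$. In round $k=0,1,2,\dots$, put $t_{n'}$ once at each of the finitely many positions of length $k$ that are marked $n$. At depth $k$, this changes the marks $n$ to $n'$, just as the graph step redirects the root and the edges. Induction on $k$ thus gives two invariants.

- Before round $k$, each subterm at depth $k$ is $t_m$, where $m$ is its mark. So each replacement is a step in $\mathcal U(\mathcal R)$.
- After round $k$, the positions of length at most $k$ are those of $h$, and each is marked with its node in $h$.

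Later steps and their contexts retain the labels at these positions. So either the resulting reduction $T$ is finite and ends in $\mathcal U(h)$, or it has length $\omega$ and $\liminf_{j\to\omega}L(e_j)=L(h)$.

Call a position of $n$ in $g$ *minimal* if no proper prefix of it is a position of $n$. Then $L(c)$ consists of the facts in $L(g)$ whose position is not at or below a minimal one. By induction, every step of $T$ is at or below a minimal position, since all other positions keep their original marks, which differ from $n$. Hence $L(c)\subseteq L(e_j)$ for all $j$.

Each minimal position $\pi$ is still marked $n$ before round $|\pi|$, so some $e_j$ has $\bot$ at $\pi$. In particular, $T$ is non-empty. A fact common to all $L(e_j)$ lies in $L(e_0)\subseteq L(g)$, and its position cannot be at or below such a $\pi$. It therefore lies in $L(c)$. ∎

As in [3], we now concatenate these simulations.

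**Theorem 6.2 (soundness).** *Let $\mathcal R$ be a left-linear GRS. If $g\twoheadrightarrow^p h$ in $\mathcal R$, then $\mathcal U(g)\twoheadrightarrow^p\mathcal U(h)$ in $\mathcal U(\mathcal R)$. The same holds for $\twoheadrightarrow^m$.*

*Proof.* Let $S\colon g_0\twoheadrightarrow^p g_\alpha$ be as in Definition 5.3. Let $T$ be the concatenation of the reductions $T_\iota$ that Lemma 6.1 provides for its steps, with the end point $\mathcal U(g_\alpha)$.

Consider a limit ordinal not exceeding the length of $T$. If it is the end of an infinite block $T_\iota$, then (P) holds there by Lemma 6.1. Otherwise it is the end of the blocks $(T_\iota)_{\iota<\lambda}$ for some limit ordinal $\lambda\le\alpha$. A fact $u:f$ holds eventually in the contexts of these blocks iff, eventually in $\iota$, it holds in all contexts of $T_\iota$. By Lemma 6.1 and Proposition 3.3, the set of such facts is

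$$\liminf_{\iota\to\lambda}L(c_\iota)=L(g_\lambda)=L(\mathcal U(g_\lambda)).$$

So (P) holds in this case too.

If $S$ strongly $m$-converges, then it is total and strongly $p$-converges, by Theorem 5.4. Each term of $T$ is reached in finitely many steps from some $\mathcal U(g_\iota)$, and rules do not contain $\bot$. Hence $T$ is total, and it strongly $m$-converges by Theorem 5.4 for terms. ∎

## 7 Discussion

Our proof of Theorem 5.4 uses one construction of a term graph from facts (Lemma 3.2) and one transfinite induction. It dispenses with three parts of the proof in [3].

- The separate constructions of least upper bounds and greatest lower bounds [3, Thm. 4.4, Prop. 4.5] become union and intersection.
- Completeness of the metric [3, Thm. 5.9] and the abstract convergence criterion [1, Prop. 5.5] are not used, because we show directly that the given term graph is the metric limit.
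- The description of limits of reductions, the volatile, minimal and bounded positions, and the pigeonhole arguments [3, 7.18–7.29] give way to Lemma 5.2 and the finiteness of $F_{d+1}(g_\lambda)$.

This itemised comparison is with [3]; we have not compared line by line with the proofs in [4, 7]. Volatile positions remain useful for another purpose, since they locate the occurrences of $\bot$ in limits that are not total.

We also avoid [3, Lem. 7.13], which asserts that cutting $g$ at $n$ and cutting $h$ at $n'$ give isomorphic term graphs. This can fail for collapsing rules. Apply $I(x)\to x$ to $f(I(\mathsf z),\mathsf z)$, where both occurrences of $\mathsf z$ are the same node. The first cut gives $f(\bot,\mathsf z)$, whereas the second gives $f(\bot,\bot)$ with a shared argument. The weaker property in Lemma 5.2(i) holds for all rules and suffices for the theorem.
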